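\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{fact}[thm]{}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{CYCLES OF LINES AND VECTOR BUNDLES WITHOUT INTERMEDIATE COHOMOLOGY
ON FANO 3-FOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By the theorems of Horrocks \cite{Ho} and Kn\"orrer \cite{Kn}, vector
bundles without intermediate cohomology can be listed completely on
projective spaces and on smooth quadrics. Already on cubic hypersurfaces
there are infinitely many indecomposable ones up to twist (see
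\cite{BGS}), and it is more reasonable to ask which invariants occur.
Arrondo and Costa studied this question on the Fano threefolds $V_d$ of
index two and degree $d=3,4,5$. They classified the bundles of rank two
\cite[Theorem 3.4]{AC}. Their main theorem \cite[Theorem 4.9]{AC}
determines, under a generality condition $(\star)$, all the possible
Chern classes in rank $r\geq3$.

The hard half of that theorem is existence. In \cite{AC} it is obtained
from a series of examples, a table of the ranks up to seven and an
induction. The key example, with $r=c_1=3$, is an Ulrich bundle, and is
built by a double liaison. The curve found in this way turned out not to
have the required properties (see \cite[Remark 5.5]{CH} and the end of
\cite[\S3]{AK}). For $d=5$ a symmetric square, also given in \cite{AC},
can be used instead. The bundle was later constructed on a general cubic
with the help of a computer \cite{CH}, on every smooth cubic by means of
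derived categories \cite{LMS}, and on $V_4$ in \cite{CKL}. The simplest
uniform construction known to us is that of Ciliberto, Flamini and Knutsen
\cite{CFK}. It is a deformation argument, and it starts from rank-two
bundles which Beauville \cite{Be} obtains by smoothing reducible curves
of genus one.

\vspace{4mm}

In this paper we prove the full theorem (see Theorem~\ref{main}) by
writing the bundles down. For every admissible pair $(r,c_1)$, the dual
bundle is the kernel of a matrix
\[ \OO_{V_d}^{\,r}\longrightarrow
\OO_{S_1}(D_1)\oplus\dots\oplus\OO_{S_{c_1}}(D_{c_1}), \]
where the $S_j$ are distinct hyperplane sections and $D_j\subset S_j$ is
a rational normal curve. If $c_1\leq r/2$ the matrix is block diagonal.
If $c_1\geq r/2$ it consists of $c_1$ rows of a cyclic bidiagonal matrix
attached to a cycle of $r$ lines, and the one point to check is that a
determinant has a nonzero lowest coefficient. Condition $(\star)$ can be
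read off from the matrix. No liaison, deformation theory, table or
induction is needed, and no previously known bundle is used. Besides
textbook material, we only quote the fact that the lines of $V_d$ form an
irreducible surface.

Several ingredients are borrowed. Kernels of this kind are elementary
transformations in the sense of Maruyama \cite{Ma}, and duals of Ulrich
bundles are presented in this way, along one smooth surface, in
\cite[\S3]{CFK}. The use of lines as building blocks for Ulrich bundles
goes back to \cite{LMS} and \cite{CFK}; see also \cite{Va}. The necessity
half of the theorem rests, as in \cite{AC}, on two zeros of the Hilbert
polynomial, and for $c_1\leq r/2$ our bundles are direct sums of those of
\cite[Example 4.2]{AC}. What we believe to be new is the cyclic matrix of
Example~\ref{large}.

\vspace{4mm}

Section 2 contains the background and the numerical computation. In
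section 3 we recover the classification in rank two from this
computation, essentially along the lines of \cite{AC}; it is not used
afterwards. In section 4 we construct the bundles and prove the main
theorem.

\section{Generalities}

We work over $\CC$. Let $V=V_d\subset\PP^{d+1}$ be a smooth cubic
threefold ($d=3$), a smooth complete intersection of two quadrics
($d=4$), or a smooth three-dimensional linear section of $G(1,4)$
($d=5$).

\begin{nota}
We write $\OO=\OO_V$ and denote by $H$ the hyperplane class. Recall that
${\rm Pic}\,V=\ZZ H$, that $K_V=-2H$ and that $V$ is arithmetically
Cohen--Macaulay. Chern classes are regarded as integers, by means of the
classes of a hyperplane section, a line and a point. Ideal sheaves are
taken in $V$ unless otherwise stated, and
$H^i_*(F)=\bigoplus_{t\in\ZZ}H^i(F(t))$.
\end{nota}

\begin{dfn}
A vector bundle $F$ on $V$ has \emph{no intermediate cohomology} if
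$H^1_*(F)=H^2_*(F)=0$. By Serre duality, the same then holds for $F^*$.
A sheaf is \emph{acyclic} if all its cohomology groups, including $H^0$,
vanish. For instance, $\OO(-1)$ is acyclic, and so are $\OO_L(-1)$ and
$I_L$ for a line $L\subset V$.
\end{dfn}

\begin{fact}\label{RR}
\emph{Riemann--Roch.} If $F$ has rank $r$ and Chern classes $c,c_2,c_3$,
then
\[ \chi(F(s-1))=\frac{dr}{6}s^3+\frac{dc}{2}s^2
+\Big(\frac{dc^2}{2}-c_2+r-\frac{dr}{6}\Big)s
+\frac{dc^3-3cc_2+3c_3}{6}+c-\frac{dc}{6}. \]
\end{fact}

\begin{fact}\label{CM}
\emph{Castelnuovo--Mumford.} If $H^i(F(m-i))=0$ for all $i>0$, then
$F(m)$ is globally generated and $H^i(F(t))=0$ for $i>0$ and $t\geq m-i$.
\end{fact}

\begin{fact}\label{DP}
\emph{Hyperplane sections} (see \cite[Chapter 8]{Do}). A smooth
hyperplane section $S$ of $V$ is a del Pezzo surface of degree $d$. It is
projectively normal, has $H^1_*(\OO_S)=0$ and contains finitely many
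lines. It is the blow-up of $\PP^2$ at $9-d\geq4$ points, no three of
them collinear, and $H=-K_S=3\ell-\sum e_i$ in the usual notation. The
blow-down can be chosen so that a given line is $e_1$, or so that two
given disjoint lines are $e_1$ and $e_2$.
\end{fact}

\begin{fact}\label{lines}
\emph{Lines} (see \cite[Theorem 1.1.1]{KPS}). The lines of $V$ are
parametrized by an irreducible projective surface $\Sigma$.
\end{fact}

All the numerical information that we need is in the following lemma.

\begin{lem}\label{num}
Let $F$ be a vector bundle of rank $r$ without intermediate cohomology,
with $c_1(F)=c$ and $H^0(F(-1))=H^0(F^*)=0$. Then
\begin{equation}\label{hilb}
\chi(F(t))=\frac d6\,(t+1)(t+2)(rt+3c).
\end{equation}
Consequently $h^0(F)=dc$, $h^3(F(-3))=d(r-c)$ and
\[ c_2(F)=r+d\binom c2,\qquad c_3(F)=(r-2)c+d\binom c3. \]
\end{lem}

\begin{proof}
We have $H^0(F(t))=0$ for $t\leq-1$ and, by Serre duality, $H^3(F(t))=0$
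for $t\geq-2$. So $\chi(F(t))$ vanishes at $t=-1,-2$, and the two leading
coefficients in \ref{RR} determine the third factor of (\ref{hilb}). The
values at $t=0$ and $t=-3$ are $h^0(F)$ and $-h^3(F(-3))$. Comparing the
two remaining coefficients in \ref{RR} gives $c_2$ and $c_3$.
\end{proof}

\section{Rank-two vector bundles without intermediate cohomology}

\begin{ex}\label{rk2ex}
Let $D\subset V$ be a line, a plane conic (possibly singular or
non-reduced), or a smooth elliptic curve of degree $d+2$ spanning
$\PP^{d+1}$. Put $c=0,1,2$ respectively. Since $\omega_D=\OO_D(c-2)$,
Serre's construction attaches to $D$ a rank-two bundle $F_D$ with
\begin{equation}\label{serre}
0\to\OO\to F_D\to I_D(c)\to0.
\end{equation}
These are the bundles $S_L$, $S_C(1)$ and $S_E(1)$ of \cite{AC}. The
curve $D$ is arithmetically Cohen--Macaulay, so $H^1_*(I_D)=0$ and
$H^1_*(F_D)=0$. As $F_D^*\cong F_D(-c)$, also $H^2_*(F_D)=0$.
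\end{ex}

\begin{thm}[{\cite[Theorem 3.4]{AC}}]
An indecomposable rank-two vector bundle $F$ on $V$ has no intermediate
cohomology if and only if it is a twist of a bundle of
Example~\ref{rk2ex}.
\end{thm}

\begin{proof}
One implication has just been seen. For the other, twist $F$ so that
$H^0(F)\neq0=H^0(F(-1))$, and put $c=c_1(F)$. A nonzero section gives a
sequence like (\ref{serre}), where $D$ is a curve, nonempty because $F$
does not split, with $\omega_D=\OO_D(c-2)$. From $H^1_*(I_D)=0$ we get
$h^0(\OO_D)=1$ and $h^0(\OO_D(t))=0$ for $t<0$.

If $c\leq0$, duality on $D$ gives $h^1(\OO_D)=h^1(\OO_D(-1))=0$. Hence
$\deg D=\chi(\OO_D)-\chi(\OO_D(-1))=1$, so $D$ is a line and $c=0$.

If $c>0$, then $H^0(F^*)=H^0(F(-c))=0$, and Lemma~\ref{num} gives
$c\leq2$. For $c=1$ it gives $\deg D=2$ and $h^0(I_D(1))=d-1$, so $D$ is
a plane conic. For $c=2$ it gives $\deg D=d+2$ and $H^3(F(-3))=0$. Then
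$F$ is globally generated by \ref{CM}, and $D$ can be taken smooth. It is
connected, has trivial canonical bundle, and spans $\PP^{d+1}$ because
$H^0(I_D(1))=H^0(F(-1))=0$.
\end{proof}

\section{Vector bundles of higher rank without intermediate cohomology}

\noindent{\bf Convention.} Following \cite{AC}, we say that a vector
bundle $F$ of rank $r$ satisfies $(\star)$ when:
\begin{itemize}
\item[$(\star)$] $\OO$ is not a direct summand of $F$, $h^0(F(-1))=0$,
$h^0(F)\geq r$, and some $r-1$ sections of $F$ have a dependency locus of
codimension two.
\end{itemize}

We first give a criterion for a kernel to be dual to a bundle of the
required kind. Then we apply it in two examples, which cover all cases.

\begin{lem}\label{rnc}
Let $D$ be a rational normal curve of degree $k\geq2$ on a smooth
hyperplane section $S$, and let $P=\OO_S(D)$. Then:
\begin{itemize}
\item[(a)] $H^1_*(P)=0$ and $H^0(P(-1))=H^2(P(-1))=0$;
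\item[(b)] $P$ is globally generated, $h^0(P)=k$, $H^2(P)=0$, and the map
$H^0(P)\otimes H^0(\OO(1))\to H^0(P(1))$ is surjective.
\end{itemize}
\end{lem}

\begin{proof}
The group $H^1(P(t))$ is dual to $H^1(I_{D/S}(-t-1))$, which vanishes
because $D$ is projectively normal and $H^1_*(\OO_S)=0$. The group
$H^2(P(-1))$ is dual to $H^0(\OO_S(-D))=0$. By adjunction $D^2=k-2$, so
there is an exact sequence
\[ 0\to\OO_S\to P\to\OO_{\PP^1}(k-2)\to0, \]
which stays exact on global sections after any twist. The other
assertions follow from it, since $H^0(\OO(1))$ maps onto $H^0(\OO_S(1))$
and onto $H^0(\OO_D(1))=H^0(\OO_{\PP^1}(k))$.
\end{proof}

\begin{lem}\label{crit}
Let $r\geq2$, let $S_1,\dots,S_c$ be distinct smooth hyperplane sections,
and let $P_j$ be a line bundle on $S_j$ as in Lemma~\ref{rnc}. Consider
an exact sequence
\begin{equation}\label{four}
0\to G\to\OO^r\to P_1\oplus\dots\oplus P_c\to N\to0,
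\end{equation}
where $N$ is a direct sum, possibly zero, of structure sheaves of lines.
Assume that $G$ is acyclic and $H^1(G(1))=0$. Then $G$ is locally free,
and $F=G^*$ is a bundle of rank $r$ with $c_1(F)=c$ which has no
intermediate cohomology and satisfies $(\star)$.
\end{lem}

\begin{proof}
Locally, the $P_j$ have projective dimension at most one and $N$ at most
two. Hence $G$ is locally free, of rank $r$ and with $c_1(G)=-c$.

By (\ref{four}), the group $H^i(G(t))$ vanishes as soon as
$H^i(\OO(t))$, all the $H^{i-1}(P_j(t))$ and $H^{i-2}(N(t))$ do. By
Lemma~\ref{rnc}(a), this gives $H^1(G(t))=H^2(G(t))=0$ for $t<0$, and
$H^3(G(-1))=0$. The same two groups vanish for $t=0$ by hypothesis, and
for $t>0$ by \ref{CM} with $m=2$. So $F$ has no intermediate cohomology.
Moreover $h^0(F(-1))=h^3(G(-1))=0$, and $F$ has no trivial summand
because $H^0(G)=0$.

The transpose $\OO^r\to F$ of the inclusion of $G$ is an isomorphism
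outside $\bigcup S_j$, so $h^0(F)\geq r$. As the $S_j$ are distinct, its
kernel on the fibre at a general point of $S_j$ is a one-dimensional
subspace of $\CC^r$. Take a hyperplane of $\CC^r$ containing none of
these $c$ subspaces. It gives $r-1$ sections whose dependency locus lies
in $\bigcup S_j$ and contains no $S_j$. This locus is not empty, for
otherwise $F$ would be an extension of $\OO(c)$ by $\OO^{r-1}$, which
splits. Being determinantal, it has codimension exactly two.
\end{proof}

\begin{ex}[$r/d\leq c\leq r/2$]\label{small}
A smooth hyperplane section $S$ contains a rational normal curve of each
degree $k$ with $2\leq k\leq d$. Indeed, let $D$ be the strict transform
of a general conic through $6-k$ of the blown-up points. It is smooth and
rational of degree $k$. The system $|H-D|$ consists of the lines through
the other $3-(d-k)$ points, so $h^0(\OO_S(H-D))=d-k$ and $D$ spans a
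$\PP^k$.

Now write $r=k_1+\dots+k_c$ with $2\leq k_j\leq d$. Choose distinct
smooth hyperplane sections $S_j$ and rational normal curves
$D_j\subset S_j$ of degree $k_j$. Let $G$ be the kernel of the direct sum
of the evaluation maps $\OO^{k_j}\to\OO_{S_j}(D_j)$. By Lemma~\ref{rnc},
these maps are surjective, $G$ is acyclic and $H^1(G(1))=0$. Thus
Lemma~\ref{crit} applies, with $N=0$.
\end{ex}

For the remaining values of $c$, we arrange the hyperplane sections in a
cycle.

\begin{lem}\label{cycle}
For every $r\geq3$ there are lines $L_j\subset V$ and distinct smooth
hyperplane sections $S_j$, indexed by $j\in\ZZ/r$, such that $L_{j-1}$
and $L_j$ are disjoint and lie on $S_j$, and $L_j$ is the only line in
$S_j\cap S_{j+1}$.
\end{lem}

\begin{proof}
Let $X$ parametrize the families $(L_j,S_j)_{j\in\ZZ/r}$ in which
$L_{j-1},L_j$ are disjoint lines and $S_j$ is any hyperplane section
containing both. It is a bundle with fibre $(\PP^{d-3})^r$ over an open
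subset of $\Sigma^r$, hence irreducible by \ref{lines}. Let $U\subset X$
be the open subset where $S_1$ is smooth and different from the other
$S_j$, and the effective $1$-cycle $S_1\cdot S_2-L_1$ contains no line.
It suffices to show that $U\neq\emptyset$, since we can then take a point
common to the $r$ cyclic shifts of $U$.

Start with a smooth $S_1$ and disjoint lines $L_0,L_1$ on it. Let $S_2$
be a general hyperplane section through $L_1$. It is smooth, because
$S_1$ is one such section. The system $|H-L_1|$ on $S_1$ has no base
points, so $S_1\cdot S_2-L_1$ contains none of the finitely many lines of
$S_1$. In particular $L_0$ meets $S_2$ in a single point. By \ref{DP},
$S_2$ contains two lines disjoint from each other and from $L_1$. One of
them, say $L_2$, misses that point. Then $L_0,L_1,L_2$ are pairwise
disjoint and $L_2\not\subset S_1$.

If $r>3$, take $L_3,\dots,L_{r-1}$ general. Since $\Sigma$ is
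irreducible, they are disjoint from each other and from $L_0$ and $L_2$,
and do not lie on $S_1$. Choose the remaining $S_j\supset L_{j-1}\cup L_j$
arbitrarily. Each $S_j$ with $j\neq1$ contains one of
$L_2,\dots,L_{r-1}$, so it differs from $S_1$. We have found a point of
$U$.
\end{proof}

\begin{ex}[$r/2\leq c\leq r$, $r\geq3$]\label{large}
Take $L_j$ and $S_j$ as in Lemma~\ref{cycle}. Choose a blow-down of $S_j$
with $L_j=e_1$ and $L_{j-1}=e_2$, and put
\[ P_j=\OO_{S_j}(\ell-e_3),\qquad Q_j=P_j(-L_{j-1}-L_j). \]
The pencil of conics $|\ell-e_3|$ has two disjoint singular members
$L_{j-1}+M_j$ and $L_j+M'_j$, where $M_j$ and $M_j'$ are the lines of
classes $\ell-e_2-e_3$ and $\ell-e_1-e_3$. Let $p_j$ and $q_j$ be
sections of $P_j$ defining these two members, in this order.

Since $r-c\leq r/2$, there is a subset $J\subset\ZZ/r$ with $c$ elements
whose complement contains no two consecutive indices. For
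$\lambda\in\CC^*$ define
\[ \Psi:\OO^r\to\bigoplus_{j\in J}P_j,\qquad
(f_i)_{i\in\ZZ/r}\mapsto(p_jf_j+\lambda q_jf_{j-1})_{j\in J}. \]
As $p_j$ vanishes on $L_{j-1}$ and $q_j$ on $L_j$, this map restricts to
\[ \Phi:\bigoplus_{i\in\ZZ/r}I_{L_i}\to\bigoplus_{j\in J}Q_j. \]
We will show that Lemma~\ref{crit} applies to $\Psi$ when $\lambda$ is
general.

We have $Q_j\cong\OO_{S_j}(M_j-L_j)$, and $Q_j(1)$ has degree zero on
$M_j$. So multiplication by $p_j$ gives an exact sequence
\begin{equation}\label{block}
0\to\OO\xrightarrow{\ h_j\ }I_{L_j}(1)\xrightarrow{\ p_j\ }Q_j(1)
\to\OO_{M_j}\to0,
\end{equation}
where $h_j$ is an equation of $S_j$. Twisting by $\OO(-1)$, we see that
$Q_j$ is acyclic. The sheaves $\OO$ and $I_{L_j}(1)$ have no higher
cohomology, so (\ref{block}) stays exact on global sections. Hence
$h^0(Q_j(1))=h^0(I_{L_j}(1))$, and $Q_j(1)$ is globally generated because
$I_{L_j}(1)$ and $\OO_{M_j}$ are.

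\bigskip
\noindent{\em Claim: For general $\lambda$, the map $\Phi(1)$ is
surjective on global sections.}

\bigskip
\noindent{\em Proof of the Claim.} Deleting rows preserves surjectivity,
so we may assume $J=\ZZ/r$. The map on sections is then a square matrix
$A+\lambda B$, where $A$ is given by the $p_j$ and $B$ by the $q_j$. By
(\ref{block}),
\[ \ker A=\bigoplus_j\CC h_j,\qquad
{\rm coker}\,A=\bigoplus_jH^0(\OO_{M_j}). \]
The map $B$ sends $h_{j-1}$ to the section $q_jh_{j-1}$ of $Q_j(1)$. This
section does not vanish identically on $M_j$: the factor $q_j$ has no
zeros there, and $M_j\not\subset S_{j-1}$ since $L_{j-1}$ is the only
line in $S_{j-1}\cap S_j$. Thus $B$ induces an isomorphism
$\bar B:\ker A\to{\rm coker}\,A$. In bases where
$A=\left(\begin{smallmatrix}I&0\\0&0\end{smallmatrix}\right)$, the lower
right block of $B$ is $\bar B$, and
\[ \det(A+\lambda B)=\lambda^r\det\bar B+
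\mbox{terms of higher order in }\lambda. \]
This polynomial is not zero, which proves the Claim.

\bigskip
Fix such a $\lambda\neq0$ and put $G=\ker\Phi$. The $Q_j(1)$ are globally
generated, so $\Phi$ is surjective by the Claim. Then $G$ is acyclic,
because the $I_{L_i}$ and the $Q_j$ are. The Claim and
$H^1(I_{L_i}(1))=0$ also give $H^1(G(1))=0$.

It remains to obtain the sequence (\ref{four}). On the quotients, $\Psi$
induces
\[ \bar\Psi:\bigoplus_{i\in\ZZ/r}\OO_{L_i}\to\bigoplus_{j\in J}P_j/Q_j
=\bigoplus_{j\in J}(\OO_{L_j}\oplus\OO_{L_{j-1}}), \]
where we trivialize $P_j$ by $p_j$ on $L_j$ and by $q_j$ on $L_{j-1}$.
The $j$-th component of $\bar\Psi$ is $(f_j,\lambda f_{j-1})$. By the
choice of $J$, each $f_i$ occurs once or twice. So $\bar\Psi$ is
injective, and its cokernel $N$ is the direct sum of those $\OO_{L_i}$
for which $f_i$ occurs twice. By the snake lemma, $\ker\Psi=G$ and
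${\rm coker}\,\Psi=N$. All the hypotheses of Lemma~\ref{crit} are
therefore satisfied.
\end{ex}

We come to the main theorem. Its formulas are those of \cite{AC}, written
with binomial coefficients.

\begin{thm}[{\cite[Theorem 4.9]{AC}}]\label{main}
Let $r\geq3$ and $c_1,c_2,c_3$ be integers. They are the rank and the
Chern classes of a vector bundle $F$ on $V_d$ which has no intermediate
cohomology and satisfies $(\star)$ if and only if
\[ (i)\ c_2=r+d\binom{c_1}2;\qquad
(ii)\ c_3=(r-2)c_1+d\binom{c_1}3;\qquad
(iii)\ \frac rd\leq c_1\leq r. \]
For any such $F$, the dependency locus of $r-1$ general sections is a
curve $D$ of degree $c_2$ and arithmetic genus
\[ p_a(D)=(c_1-1)(r-1)+2d\binom{c_1}3. \]
\end{thm}

\begin{proof}
Write $c=c_1$, and let $F$ be such a bundle. By $(\star)$ and
semicontinuity, $r-1$ general sections have a dependency locus of
codimension at least two. They give an exact sequence
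\begin{equation}\label{dep}
0\to\OO^{r-1}\to F\to I_D(c)\to0.
\end{equation}
Here $D$ is not empty, since otherwise (\ref{dep}) would split; so $D$ is
a curve of degree $c_2$. As $h^0(F)\geq r$, some section of $F$ has
nonzero image in $I_D(c)$, and hence global sections generate $F$ at a
general point. A nonzero map $F\to\OO$ would therefore send some global
section to $1$, and would split off a trivial summand. Thus $H^0(F^*)=0$
and Lemma~\ref{num} applies. It gives $(i)$ and $(ii)$, and $(iii)$
follows from
\[ dc=h^0(F)\geq r,\qquad d(r-c)=h^3(F(-3))\geq0. \]
By (\ref{dep}), (\ref{hilb}) and \ref{RR},
\begin{align*}
p_a(D)=\chi(I_D)&=\chi(F(-c))-(r-1)\chi(\OO(-c))\\
&=(3-r)d\binom c3+(r-1)\Big(d\binom c3+c-1\Big),
\end{align*}
which is the stated value.

Conversely, assume $(i)$, $(ii)$ and $(iii)$. Example~\ref{small} if
$c\leq r/2$, and Example~\ref{large} if $c\geq r/2$, give a bundle of
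rank $r$ and first Chern class $c$ which has no intermediate cohomology
and satisfies $(\star)$. By the first part of the proof, its other Chern
classes are $c_2$ and $c_3$.
\end{proof}

\begin{rem}
For $c_1=r$, Lemma~\ref{num} shows that $F(-1)$, $F(-2)$ and $F(-3)$ are
acyclic. So Example~\ref{large} with $J=\ZZ/r$ is an explicit Ulrich
bundle of any rank $r\geq3$ on every $V_d$. We make no claim about its
stability; for stable Ulrich bundles, see \cite{CFK}.
\end{rem}

\begin{rem}
The induction in \cite{AC} uses the assertion that direct sums preserve
$(\star)$ \cite[Lemma 4.1]{AC}, which needs an extra hypothesis. Let $F$
be the bundle of Example~\ref{small} with $r=d$ and $c=1$. Then
$h^0(F)=d$, and these $d$ sections have corank one along $S_1$. The
sections of $F\oplus F$ have corank two along $S_1$, so $F\oplus F$ does
not satisfy $(\star)$. This is why the surfaces in Lemma~\ref{crit} are
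required to be distinct.
\end{rem}

\end{document}
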